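\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\CP}[2]{\mathrm{CP}(#1\to#2)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{On Large Divisible Quotients of Groups of Integer-Valued Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blass's theorem that, under $\square_{\aleph_\omega}$, an abelian group of size $\aleph_{\omega+1}$ can be divisible modulo a subgroup of size $\aleph_\omega$ although its quotients by countable subgroups all have countable divisible parts. The same construction shows that such examples exist exactly when Blass's compression principle fails.
\end{abstract}

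\maketitle

\section*{Introduction}

Let $\Div(G)$ denote the largest divisible subgroup of an abelian group $G$. Say that $G$ \emph{passes the countable test} if $\Div(G/C)$ is countable for every countable subgroup $C$. Irwin asked whether a torsion-free group that passes this test must be \emph{fully starred}, that is, must satisfy $|\Div(G/K)|\le|K|$ for subgroups $K$ of every size.

Blass \cite[Theorem 12]{B} refuted this under the principle $\square_{\aleph_\omega}$, which holds if $V=L$. He defines a group by generators and relations, and most of his proof is spent on the countable test. That verification requires a normal form for group elements, an algorithm for computing it, closure conditions on $C$, an analysis of coefficients modulo powers of $2$ along an infinite sequence of divisions, and a separate argument inside $K$.

We shall prove the theorem without any of these steps, by building the group inside a product $\Z^T$. There a countable subgroup $C$ is supported on a countable set $Y$. Since $\Z^{T\setminus Y}$ is reduced, every element representing a member of $\Div(G/C)$ is also supported on $Y$. So it is enough to arrange that each countable set supports only countably many elements of $G$. We also shorten the set-theoretic half of the argument. The table compares the two proofs.

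\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.2\textwidth}|p{0.35\textwidth}|p{0.31\textwidth}|}
\hline
Step & In \cite{B} & Here\\
\hline
Checking the family of sets & Interleave two $\omega_1$-sequences, thin out, and disjointify & Bound countably many ordinals\\
Defining $G$ & Presentation and normal forms & Integer points of a rational span\\
Countable test & Normalization and tracking of coefficients & Inspection of supports\\
\hline
\end{tabular}
\end{center}

The whole proof is in Sections 2 and 3, and it uses no result of \cite{B} and no pcf theory. Sections 4 and 5 are a supplement. They show that the compression principle, which Blass proved sufficient for bounding $|\Div(G/K)|$, is also necessary, and they rederive his upper bounds \cite[Theorem 10]{B}.

\section{Background and Notation}

All groups are abelian, and finite sets count as countable. A group is \emph{reduced} if its divisible part is zero. Every subgroup of a product $\Z^T$ is reduced and torsion-free. The \emph{support} of $g\in\Q^T$ is $\supp g=\{t\in T: g(t)\ne0\}$, and $\Z^{(T)}$ is the free group of finitely supported members of $\Z^T$.

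The principle $\square_{\aleph_\omega}$ of Jensen \cite{J}, in the form used in \cite{B}, provides a closed cofinal set $C_\alpha\subseteq\alpha$ for each limit ordinal $\alpha<\aleph_{\omega+1}$, such that $|C_\alpha|<\aleph_\omega$ and such that $C_\beta=C_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $C_\alpha$.

Call a family $(X_\alpha)_{\alpha<\lambda}$ of countably infinite sets \emph{thin} if
\begin{enumerate}
\item[(a)] $X_\alpha\cap X_\beta$ is finite whenever $\alpha\neq\beta$, and
\item[(b)] for each countable set $Y$, there are only countably many $\alpha$ with $X_\alpha\cap Y$ infinite.
\end{enumerate}

\section{A Combinatorial Consequence of Square}

In this section we obtain a thin family from square. The statement is Proposition 11 of \cite{B}, where the proof is credited to Magidor and related observations to Kojman and Shelah. Our recursion is a compact form of Magidor's. The same device yields the better scales of Cummings, Foreman, and Magidor \cite{CFM} (see also \cite{C}), and related families are derived from scales in \cite{KMS}. The saving here is in the verification. It uses the familiar fact that countably many witnesses are bounded in an ordinal of cofinality $\omega_1$, and it does not extract a pointwise increasing subfamily.

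\begin{proposition}\label{square}
If $\square_{\aleph_\omega}$ holds, then there is a thin family of $\aleph_{\omega+1}$ subsets of $\omega\times\aleph_\omega$.
\end{proposition}

\begin{proof}
Write each $\alpha<\aleph_{\omega+1}$ as a union of sets $S_{\alpha,0}\subseteq S_{\alpha,1}\subseteq\cdots$ with $|S_{\alpha,n}|\le\aleph_n$. For limit $\alpha$, since $|C_\alpha|<\aleph_\omega$, we can arrange that $C_\alpha\subseteq S_{\alpha,n}$ for all large $n$. Define functions $f_\alpha$ on $\omega$ recursively by
\[
f_\alpha(n)=\sup\{f_\gamma(n)+1:\gamma\in S_{\alpha,n}\}.
\]
By induction and the regularity of $\aleph_{n+1}$, we have $f_\alpha(n)<\aleph_{n+1}$. If $\gamma<\alpha$, then $f_\gamma(n)<f_\alpha(n)$ for all large $n$. So the graphs $X_\alpha$ of the functions $f_\alpha$ satisfy (a).

Suppose (b) fails. Then some countable $Y\subseteq\omega\times\aleph_\omega$ has infinite intersection with $X_\alpha$ for all $\alpha$ in a set $A$ of order type $\omega_1$. Let $\delta=\sup A$. For each $(n,\xi)\in Y$ choose, if there is one, an ordinal $\gamma\in C_\delta$ with $\xi<f_\gamma(n)$. As $\cf\delta=\omega_1$, the countably many chosen ordinals lie below some limit point $\beta<\delta$ of $C_\delta$. They therefore all belong to $C_\beta$.

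Take $\alpha\in A$ and $\eta\in C_\delta$ with $\beta<\alpha<\eta$. Since $X_\alpha\cap Y$ is infinite, it contains a point $(n,f_\alpha(n))$ with $n$ so large that
\[
C_\beta\subseteq S_{\beta,n}\qquad\text{and}\qquad f_\beta(n)<f_\alpha(n)<f_\eta(n).
\]
The last inequality shows that some $\gamma$ was chosen for this point. Then $\gamma\in C_\beta\subseteq S_{\beta,n}$, so $f_\alpha(n)<f_\gamma(n)<f_\beta(n)$, a contradiction.
\end{proof}

\section{A Group with a Large Divisible Quotient}

We now turn any thin family into a group. Placing factorials along a countable set, to get an element divisible modulo $\Z^{(T)}$, is a classical device. See \cite{EM} for the use of such elements in constructing almost free groups.

\begin{proposition}\label{group}
Let $T$ be infinite, let $\lambda>|T|$ be a cardinal, and let $(X_\alpha)_{\alpha<\lambda}$ be a thin family of subsets of $T$. Put $K=\Z^{(T)}$. There is a group $G$ of cardinality $\lambda$, with $K\subseteq G\subseteq\Z^T$, such that $G/K$ is divisible and $G$ passes the countable test.
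\end{proposition}

\begin{proof}
List each $X_\alpha$ in an $\omega$-sequence without repetitions. Let $v_\alpha\in\Z^T$ have the value $n!$ at the $n$th point of $X_\alpha$ and the value $0$ outside $X_\alpha$. Let $W$ be the $\Q$-linear span in $\Q^T$ of $K$ and all the $v_\alpha$, and let
\[
G=W\cap\Z^T.
\]
The $v_\alpha$ are distinct, so $|G|=\lambda$. Every $g\in W$ can be written as
\begin{equation}\tag{$*$}
g=k+\sum_{\alpha\in F}q_\alpha v_\alpha,
\end{equation}
where $k\in\Q^T$ has finite support, $F$ is finite, and the $q_\alpha$ are non-zero rationals.

For any rational $q$, the number $q\cdot n!$ is an integer for all large $n$. Hence each member of $W$ is integer-valued outside a finite set. Given $g\in G$ and a positive integer $m$, let $h$ be $g/m$ with its non-integer values replaced by $0$. Then $h\in G$ and $g-mh\in K$. Thus $G/K$ is divisible.

Let $C$ be a countable subgroup of $G$. By $(*)$, the union $Y$ of the supports of its members is countable. Put
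\[
H=\{g\in G:\supp g\subseteq Y\}.
\]
Restriction to $T\setminus Y$ induces a homomorphism $G/C\to\Z^{T\setminus Y}$ with kernel $H/C$. The target is reduced, so $\Div(G/C)\subseteq H/C$. It remains to see that $H$ is countable.

Write $g\in H$ in the form $(*)$, and let $\alpha\in F$. By (a), $g$ agrees with $q_\alpha v_\alpha$, and so is non-zero, at all but finitely many points of $X_\alpha$. Hence $X_\alpha\cap Y$ is infinite. By (b), this leaves only countably many possibilities for the sum $\sum_{\alpha\in F}q_\alpha v_\alpha$. For each of these there are only countably many possibilities for $k$, because $\supp k$ is a finite subset of the countable set $Y\cup\bigcup_{\alpha\in F}X_\alpha$.
\end{proof}

\begin{theorem}[Blass]\label{main}
If $\square_{\aleph_\omega}$ holds, then there are reduced torsion-free groups $K\subseteq G$ with $|K|=\aleph_\omega$ and $|G|=\aleph_{\omega+1}$ such that $G/K$ is divisible, while $\Div(G/C)$ is countable for every countable subgroup $C$ of $G$.
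\end{theorem}

\begin{proof}
Apply Proposition \ref{group} to the family given by Proposition \ref{square}.
\end{proof}

\section{The Set Theory of Compression}

Let $\kappa<\lambda$ be infinite cardinals. Blass's \emph{compression principle} $\CP\lambda\kappa$ says that every family $(A_\alpha)_{\alpha<\lambda}$ of countable subsets of $\kappa$ admits an uncountable $Z\subseteq\lambda$ with $\bigcup_{\alpha\in Z}A_\alpha$ countable. The principle is trivially true for $\kappa=\aleph_0$, and it is preserved when $\lambda$ is increased.

Thinness appears to demand more than a failure of compression. The standard trick of replacing a sequence by the set of its initial segments shows that it does not.

\begin{proposition}\label{tree}
If $\CP\lambda\kappa$ fails, then some set of size $\kappa$ has a thin family of $\lambda$ subsets.
\end{proposition}

\begin{proof}
Let $(A_\alpha)_{\alpha<\lambda}$ witness the failure, so that a countable set includes $A_\alpha$ for only countably many $\alpha$. In particular, no set is listed uncountably often, and we may assume that the $A_\alpha$ are distinct and non-empty. Choose surjections $e_\alpha:\omega\to A_\alpha$, and put
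\[
X_\alpha=\{e_\alpha{\restriction}n:n\in\omega\}\subseteq\kappa^{<\omega}.
\]
The $e_\alpha$ are distinct, which gives (a). If $Y\subseteq\kappa^{<\omega}$ is countable and $X_\alpha\cap Y$ is infinite, then $A_\alpha$ is included in the countable set $\bigcup_{s\in Y}\operatorname{ran}s$. This gives (b).
\end{proof}

Next we collect the instances of compression behind the upper bounds of \cite{B}. Two hypotheses are involved. \emph{Covering} means that there is a transitive class model $M$ of ZFC and GCH such that each uncountable set of ordinals has a superset in $M$ of the same cardinality. By work of Dodd and Jensen \cite{DJ}, covering holds if no inner model has a measurable cardinal. \emph{Chang's conjecture for} $(\aleph_{\omega+1},\aleph_\omega)$ means that, given countably many finitary functions from $\aleph_{\omega+1}$ to $\aleph_\omega$, there is an uncountable subset of $\aleph_{\omega+1}$ on which all of them have countable range.

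For the last item below we rely, as Blass does, on Shelah's theorem \cite{S}: there is a family of fewer than $\aleph_{\omega_4}$ countable subsets of $\aleph_\omega$ such that every countable subset of $\aleph_\omega$ is included in one of them. We claim no simplification of that theorem.

\begin{proposition}\label{instances}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $\kappa<\aleph_\omega$, then $\CP{\kappa^+}\kappa$.
\item If covering holds and $\cf\kappa>\omega$, then $\CP{\kappa^+}\kappa$.
\item If covering holds, then $\CP{\kappa^{++}}\kappa$.
\item If Chang's conjecture for $(\aleph_{\omega+1},\aleph_\omega)$ holds and $\aleph_\omega\le\kappa<\aleph_{\omega\cdot2}$, then $\CP{\kappa^+}\kappa$.
\item $\CP\lambda{\aleph_\omega}$ holds for some $\lambda<\aleph_{\omega_4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\lambda>\kappa$ is regular and $\mathcal B$ is a family of fewer than $\lambda$ infinite subsets of $\kappa$ such that every countable subset of $\kappa$ is included in one of them. Given $\lambda$ countable subsets of $\kappa$, a single $B\in\mathcal B$ includes $\lambda$ of them. So $\CP\lambda\kappa$ holds provided that $\CP\lambda{|B|}$ holds for all $B\in\mathcal B$. We use three choices of $\mathcal B$.

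If $\cf\kappa>\omega$, take the infinite ordinals below $\kappa$. Thus $\CP{\kappa^+}\kappa$ holds provided that $\CP{\kappa^+}\mu$ holds for all infinite cardinals $\mu<\kappa$. This proves (1) by induction, and it shows that (3) implies (2). It also reduces (4) to the case $\kappa=\aleph_\omega$. In that case, enumerate each $A_\alpha$ (which we may assume non-empty), and apply Chang's conjecture to the functions sending $\alpha$ to the $n$th element of $A_\alpha$.

For (3), we may assume $\kappa$ uncountable. Take the subsets of $\kappa$ of size $\aleph_1$ that belong to $M$. There are at most $\kappa^+$ of them, by GCH in $M$. For each countable $A\subseteq\kappa$, covering puts $A\cup\omega_1$ inside one of them. Finally, $\CP{\kappa^{++}}{\aleph_1}$ holds by (1).

For (5), take the infinite members of Shelah's family, and let $\lambda$ be the successor of their number.
\end{proof}

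\section{When Divisible Parts Must Be Small}

In the next theorem, the implication from (1) to (2) is Proposition 8 of \cite{B}, and our proof of it is a rephrasing of Blass's. The converse comes from the construction in Section 3.

\begin{theorem}\label{equivalence}
For infinite cardinals $\kappa<\lambda$, the following are equivalent.
\begin{enumerate}
\item $\CP\lambda\kappa$.
\item Whenever $G$ passes the countable test and $K$ is a subgroup of size $\kappa$, we have $|\Div(G/K)|<\lambda$.
\item Statement \textup{(2)} holds for reduced torsion-free $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and Propositions \ref{tree} and \ref{group} show that (3) implies (1).

Assume (1), and suppose $G$ and $K$ violate (2). Choose distinct elements $d_\alpha\in G$, for $\alpha<\lambda$, with $d_\alpha+K\in\Div(G/K)$. Each $d_\alpha+K$ lies in a countable divisible subgroup of $G/K$. Representatives of the members of that subgroup, together with $d_\alpha$, generate a countable group $H_\alpha\subseteq G$ with $H_\alpha/(H_\alpha\cap K)$ divisible.

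By (1), there is an uncountable $Z\subseteq\lambda$ such that the groups $H_\alpha\cap K$ for $\alpha\in Z$ generate a countable group $C$. For $\alpha\in Z$, the group $(H_\alpha+C)/C$ is a quotient of $H_\alpha/(H_\alpha\cap K)$, so $d_\alpha+C\in\Div(G/C)$. Since $C$ is countable, uncountably many of these cosets are distinct. This contradicts the countable test.
\end{proof}

\begin{corollary}[Blass]
Let $G$ be a reduced group that passes the countable test, and let $K$ be a subgroup of size $\kappa$. Then $|\Div(G/K)|\le\kappa$ in cases \textup{(1)}, \textup{(2)}, and \textup{(4)} of Proposition \ref{instances}. Under covering, $|\Div(G/K)|\le\kappa^+$ for every $\kappa$. If $\kappa=\aleph_\omega$, then $|\Div(G/K)|<\aleph_{\omega_4}$.
\end{corollary}

\begin{proof}
For infinite $\kappa$, combine Proposition \ref{instances} with Theorem \ref{equivalence}. If $K$ has finite order $m$ and $D/K=\Div(G/K)$, then $mD$ is a homomorphic image of $D/K$ inside the reduced group $G$. So $mD=0$, and $D/K=m(D/K)=0$.
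\end{proof}

By Theorem \ref{equivalence}, the bound Irwin asked about holds for all infinite $K$ exactly when $\CP{\kappa^+}\kappa$ holds for all infinite $\kappa$. The consistency problem left open in \cite{B} is therefore purely combinatorial. We do not settle it here.

\end{document}
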